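\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Layered Networks --- Reaching the Storage Bound\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a two--layer network with $K$ threshold units and a pre--wired
decoder which learns $\log_2K-O(1)$ random associations per weight, without
errors and in polynomial time. No algorithm can improve on this by more than
an additive constant, and no other decoder by more than
$\log_2\log_2K+O(1)$.
\end{abstract}

\section{Introduction}

Two questions can be asked about any memory: how much it is able to hold, and
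how much can be put into it in a reasonable time. For a single threshold
neuron the answers coincide. Two random associations per weight can be stored
(Cover 1965), and suitable weights can be found efficiently. Once there is a
hidden layer, learning also has to decide what the hidden units should do, and
the two questions separate.

The simplest networks in which this happens have one adaptive layer of $K$
threshold units, whose outputs are combined by a fixed Boolean function, the
{\em decoder}. Horner and K\"uhn (1997, Sec.~3.2) review these Gamba
perceptrons. They report that the capacity scales with the number of
adjustable weights, that the prefactors are partly unsettled, and that good
learning algorithms are lacking. The present paper determines, to leading
order in $K$, the largest prefactor that any such network can have, and gives
a learning algorithm which attains it.

A counting argument of Mitchison and Durbin (1989) limits the capacity to
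about $\log_2K$ associations per weight. Replica calculations indicate that
the parity machine reaches this value (Barkai et al.\ 1990), but they do not
say how to find the weights. Horner and Bethge (1997) therefore distinguished
the absolute capacity from a polynomial one, and estimated the latter as $1.75$
for a committee tree with $K=3$. Buhot and Gordon (2000) asked, for the parity
machine, whether any algorithm saturates the bound. They examined a
constructive procedure, for which a replica symmetric estimate gives a
logarithmic growth and a cavity estimate gives none. Each of its steps requires
minimizing the number of errors of an overloaded perceptron, and no
polynomial method for that is known. Efficient constructions for shallow
networks (Baum 1988; Bubeck et al.\ 2020) store a bounded number of patterns
per weight, and we know of no stronger polynomial guarantee for any pre--wired
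decoder. Deeper networks can exceed one pattern per weight when the labels are
written into specially wired upper layers (Maass 1994; Vardi et al.\ 2022).
Here only the first layer depends on the data.

Our approach is to design the decoder for the learning process. The weights
will be built up from coarse to fine, and the decoder is chosen such that every
scale of precision has the same amount of work to do. Building solutions from
small orthogonal increments goes back to Subag (2021) and Montanari (2021), and
was applied to the perceptron by El Alaoui and Sellke (2022). Montanari and
Zhou (2024) and Huang et al.\ (2026) describe the distributions of local fields
obtainable in this way by a control problem with a quadratic budget. Their work
is the closest to ours in method, and Sec.~\ref{hebb} is a quantitative version
of that mechanism. The special role of logarithmic correlations is known from
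random landscapes (Fyodorov and Bouchaud 2008; Addario-Berry and Maillard
2020). What is new is a decoder for which the budget suffices, at all scales at
once, up to the counting bound, together with the resulting error--free
algorithm.

We begin by describing the network and stating the results. We then follow a
single pattern through the learning process, before turning to the network
as a whole.

\section{Absolute vs.\ Polynomial Capacity}

\subsection{Gamba Perceptrons --- The Counting Bound}

Hidden unit $k$ has a weight vector $W_k\in\R^N$. On presentation of pattern
$\mu$ it receives an input $\xi^\mu_k\in\R^N$ and produces
$\sigma^\mu_k=\sgn(W_k\cdot\xi^\mu_k)$. In the {\em tree\/} architecture the
units have disjoint receptive fields. In the {\em fully connected\/} one they
all receive the same input. Our results hold for both. The task is to achieve
\begin{equation}
f(\sigma^\mu_1,\dots,\sigma^\mu_K)=\zeta^\mu\ ,\qquad \mu=1,\dots,P\ ,
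\end{equation}
for given labels $\zeta^\mu=\pm1$. The decoder $f$ depends on $K$ only. The
loading $\alpha=P/(KN)$ is counted per weight. Input components are
independent standard Gaussians, except in Sec.~\ref{binary}.

A unit can classify $P$ inputs in at most $[e(1+P/N)]^N$ ways (Cover 1965).
Random labels are therefore storable with probability at most
$[e(1+\alpha K)]^{KN}2^{-\alpha KN}$. For large $K$ this is exponentially small
at
\begin{equation}\label{MD}
\alpha=\log_2K+\log_2\log_2K+2\ ,
\end{equation}
whatever the decoder. This is the Mitchison--Durbin bound.

Throughout, $K$ exceeds an absolute constant and $N$ exceeds a fixed power of
$K$. The letters $C$ and $c$ denote positive absolute constants, and exponents
written as $O(1)$ are absolute as well. We use $|\cdot|$ for the Euclidean norm,
$\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

\subsection{A Decoder with Many Scales}

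A parity of $D$ hidden units changes when the weight vectors are turned by an
angle of about $1/D$. It can thus make use of the weights at that precision.
Our decoder assigns different values of $D$ to different patterns.

We set aside $R=\lceil4\log_2K\rceil$ {\em address units}. The $j$-th of them
is pre--wired to copy the sign of the $j$-th input in its field. The other
$m=K-R$ units are adaptive, and we arrange them on a ring. The algorithm lets
them use only the last $n=N-R$ inputs of their fields, so the addresses are
uniformly distributed and independent of the inputs used for learning.

Each of the $2^R$ addresses selects a block $\Lambda$ of $D$ consecutive units
on the ring, and the output is the parity of this block,
\begin{equation}\label{dec}
f(\sigma)=\prod_{k\in\Lambda({\rm address})}\sigma_k\ .
\end{equation}
The length ranges over $D_0\le D\le m$, with an absolute constant $D_0\ge3$
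fixed in Sec.~\ref{cost}. To each pair of length and starting position we give
$2^R/(mD\ell)$ addresses, where
\begin{equation}
\ell=\sum_{D=D_0}^m\frac1D\ \ge\ \ln\frac m{D_0}\ .
\end{equation}
These numbers are rounded up or down such that their sum remains $2^R$. Since
$2^R\ge K^4$, each pair is selected with probability at most
\begin{equation}\label{prob}
\frac{1+1/K}{mD\ell}\ .
\end{equation}
Block lengths are thus spread evenly on a logarithmic scale. Selection by
address bits is a standard device of circuit design (see Baldi and Vershynin
2019).

The decoder can itself be built from threshold units. Let $\nu_a$ be the number
of negative outputs in the block with address $a$, and $d_a$ the Hamming
distance of the current address from $a$. Both are affine in $\sigma$, and
\[
f=1+2\sum_a\sum_{j=1}^m(-1)^j\,{\bf 1}\{\nu_a-(m+1)d_a\ge j\}\ .
\]
Our machine is therefore an ordinary threshold network with a second hidden
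layer of at most $2K^5$ fixed units. For $N\ge K^7$ these add a vanishing
fraction to the number of weights.

\subsection{Storage Capacities}

There are absolute constants $C_0$, $c_0$ and $K_0$ such that the following
holds for the decoder (\ref{dec}), in both architectures, whenever $K\ge K_0$.

\medskip\noindent{\bf (A)} {\em Let $N\ge K^{c_0}$ and
\begin{equation}\label{main}
\alpha\le\log_2K-C_0\ .
\end{equation}
For any labels independent of the patterns, a randomized algorithm finds
weights which store all $P$ associations, with probability at least
$1-K^{c_0}/N$. It uses at most $K^{c_0}N^3$ operations.}\footnote{An operation
is an arithmetic operation on real numbers, an evaluation of an elementary
function or of erf, or the drawing of a Gaussian random number.}

\medskip\noindent{\bf (B)} {\em For random labels and $\alpha\ge\log_2K+4$, the
probability that suitable weights for the adaptive units exist tends to zero
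as $N\to\infty$.}

\medskip\noindent{\bf (C)} {\em For random $\pm1$ inputs, random labels and
fixed $K$, the loading (\ref{main}) is also reached in polynomial time, with
probability tending to one as $N\to\infty$. The weights can be taken to be
integers, described by $\log_2K+O(\log\log K)$ bits per weight on average.}

\medskip
Statement (B) only requires counting more carefully. Unit $k$ matters for
those $P_k$ patterns whose block contains it. By (\ref{prob}) the mean block
length is at most $(1+1/K)m/\ell$, so $\sum_kP_k\le2Pm/\ell$ with probability
tending to one. Take $\alpha=\log_2K+4$. As $\alpha/\ell\to1/\ln2<3/2$ for
large $K$, concavity of the logarithm bounds the number of realizable label
sequences by
\[
\prod_k\,[e(1+P_k/N)]^N\le[e(1+2\alpha K/\ell)]^{mN}\le(3eK)^{KN}\ .
\]
Since $3e<16$, this is an exponentially small fraction of $2^P$. Larger pattern
sets fail a fortiori.

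Sections~\ref{single} and \ref{network} prove (A), and Sec.~\ref{binary} proves
(C). We take $C_0=\log_2D_0+1$. By adding dummy patterns we may assume that
$P=\lfloor(\log_2K-C_0)KN\rfloor$.

\section{Steering a Single Pattern\label{single}}

If a weight vector is assembled from many small random steps, the local field
of a given pattern performs a Brownian motion. Learning has to disturb this
motion so that it ends with the right parity. In this section we work out how
strong the disturbance must be. The weights do not enter yet.

\subsection{Conditioned Diffusion}

Fix a block $\Lambda$ of length $D$, a label $\zeta$, and a number
$\theta\in[1/2,1)$. Let $X_t$, $0\le t\le1$, be a path in $\R^m$ starting at the
origin. Let $\Q$ be the law with density
$1+\theta\zeta\prod_{k\in\Lambda}\sgn X_{1,k}$ relative to Wiener measure. This
density is at most 2, and under $\Q$ the final parity is wrong with probability
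$(1-\theta)/2$.

Write $v=1-t$ for the remaining time and $\phi(z)={\rm erf}(z/\sqrt2)$. The
density of the path up to time $t$ is $p(t,X_t)$, where
\begin{equation}
p(t,x)=1+\theta\zeta\prod_{k\in\Lambda}\phi(x_k/\sqrt v)
\end{equation}
solves $\partial_tp+\frac12\nabla^2p=0$. Let $b$ be the gradient of $\ln p$ and
$H$ its Hessian. Then
\begin{equation}\label{burg}
\partial_tb+\tfrac12\nabla^2b+Hb=0\ .
\end{equation}
Under $\Q$ one has $\dd X=b\,\dd t+\dd\omega$ with a Brownian motion $\omega$;
this is the Doob transform, or the drift of F\"ollmer (1985). It\^o's formula
gives $\dd b=H\,\dd\omega$, and hence
\begin{equation}\label{mart}
\dd(X+vb)=(\Id+vH)\,\dd\omega\ .
\end{equation}
The required disturbance is thus $vH\,\dd\omega$.

Its strength can be read off from the relative entropy
$I_D(t)=\E_\Q\ln p(t,X_t)$. This lies between $0$ and $\ln2$ and, by
reflection of one coordinate, does not depend on $\zeta$. From
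$\dd\ln p=\frac12|b|^2\dd t+b\cdot\dd\omega$ and $\dd b=H\dd\omega$ we obtain
\begin{equation}\label{Ider}
I_D'=\tfrac12\,\E_\Q|b|^2\ ,\qquad I_D''=\tfrac12\,\E_\Q\|H\|_F^2\ .
\end{equation}
In particular $I_D$ is convex, which implies
\begin{equation}\label{bsmall}
\E_\Q|b|^2\le\frac{2\ln2}v\ .
\end{equation}

The entropy can be computed explicitly. Under Wiener measure $p-1$ is symmetric,
and its factors are independent. The even part of $(1+x)\ln(1+x)$ is
$\sum_{r\ge1}a_rx^{2r}$, with $a_r=1/[2r(2r-1)]$ and $\sum_ra_r=\ln2$.
Therefore
\begin{equation}\label{series}
I_D(t)=\sum_{r\ge1}a_r\theta^{2r}\rho_r(t)^D\ ,\qquad
\rho_r(t)=\E\,\phi\big(\sqrt{t/v}\,g\big)^{2r}\ ,
\end{equation}
where $g$ is a standard Gaussian. Each $\rho_r$ is increasing, and
$\rho_1=\frac2\pi\arcsin t$.

\subsection{The Cost of Steering\label{cost}}

For a single value of $D$ the cost $v^2\E_\Q\|H\|_F^2$ is concentrated around
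$v\sim D^{-2}$. The weights $1/D$ in the decoder flatten these peaks. The
precise statement, on which everything else rests, is that {\em there is an
absolute constant $D_0\ge3$ such that, for all $m$, all $\theta\in[1/2,1)$ and
all $t<1$,}
\begin{equation}\label{flat}
\sum_{D=D_0}^m\frac1D\,v^2\,\E_\Q\|H\|_F^2
=2v^2\sum_{D=D_0}^m\frac{I_D''}D\ \le\ \ln2\ .
\end{equation}

We first consider small $v$. Summing (\ref{series}) over all lengths gives
\begin{equation}\label{F}
F(t):=\sum_{D\ge1}\frac{I_D(t)}D=-\sum_ra_r\theta^{2r}\ln(1-\rho_r(t))\ .
\end{equation}
With $\lambda=v/(2t)$ we can write
\[
1-\rho_r=\sqrt{\frac v{2\pi t}}\;e^{G_r(\lambda)}\ ,\qquad
G_r(\lambda)=\ln\int(1-\phi(z)^{2r})\,e^{-\lambda z^2}\,\dd z\ .
\]
The function $G_r$ is convex and decreasing. Since $1-|\phi(z)|\le e^{-z^2/2}$,
\[
1-\phi^2\ \le\ 1-\phi^{2r}\ \le\ \min\big(1,2re^{-z^2/2}\big)\ \le\ \sqrt{2r}\,e^{-z^2/4}\ .
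\]
The integrals $\int(1-\phi^2)\,\dd z=4/\sqrt\pi$ and
$\int z^2e^{-z^2/4}\dd z=4\sqrt\pi$ then show that
$-G_r'(\lambda)\le-G_r'(0)\le\pi\sqrt{2r}$. For $t\ge1/2$ it follows that
\[
\frac{\dd^2}{\dd t^2}\Big[-\ln(1-\rho_r)+\tfrac12\ln v\Big]
=-\frac1{2t^2}-\frac{G_r''}{4t^4}-\frac{G_r'}{t^3}\ \le\ 8\pi\sqrt{2r}\ .
\]
Put $\bar a=\sum_ra_r\theta^{2r}\le\ln2$ and
$C_1=8\pi\sum_ra_r\sqrt{2r}<\infty$. Then
$F+\frac12\bar a\ln v-\frac12C_1t^2$ is a convergent sum of concave functions
on $[1/2,1)$. It remains concave when the convex terms with $D>m$ are removed
from $F$. Hence
\begin{equation}\label{almost}
\sum_{D=1}^m\frac{I_D''}D\le\frac{\ln2}{2v^2}+C_1\ .
\end{equation}

The unused term $D=1$ pays for $C_1$. In that case $\partial_x^2p$ is odd, so
$\E_\Q H=-\E_\Q b^2$, and (\ref{Ider}) gives $I_1''\ge2(I_1')^2$. All terms of
(\ref{series}) are increasing, and the first alone yields
$I_1'\ge\theta^2/(\pi\sqrt{1-t^2})$. Thus $I_1''\ge1/(16\pi^2v)$. Together
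with (\ref{almost}) this proves (\ref{flat}), for any $D_0\ge2$, when
$v\le v_0:=\min\big(\frac12,\frac1{16\pi^2C_1}\big)$.

For $v\ge v_0$ long blocks cost almost nothing. Write $\phi_k=\phi(x_k/\sqrt v)$
and $u_k=1-|\phi_k|$, so that $p\ge u_k$ for every $k\in\Lambda$. The Gaussian
tail estimate $1-|\phi(z)|\ge ce^{-z^2/2}/(1+|z|)$ shows that $|\phi'|$ and
$|\phi''|$ are at most $C(1-|\phi|)^{3/4}$. Using also
$p^3\ge(u_ku_l)^{3/2}$, we find for all $k,l\in\Lambda$
\[
pH_{kl}^2\le\frac{2(\partial_k\partial_lp)^2}p
+\frac{2(\partial_kp)^2(\partial_lp)^2}{p^3}
\le\frac C{v^2}\prod_{j\in\Lambda\setminus\{k,l\}}\phi_j^2\ .
\]
Averaging over Wiener measure gives
$v^2\E_\Q\|H\|_F^2\le CD^2\rho_1(1-v_0)^{D-2}$. Since $\rho_1(1-v_0)<1$, the
sum in (\ref{flat}) is below $\ln2$ once $D_0$ is large enough. This completes
the proof of (\ref{flat}).

\subsection{Discrete Time\label{discrete}}

The algorithm takes finitely many steps and stops just before $t=1$. We choose
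\begin{equation}
\gamma=\frac1{K\ln^3K}\ ,\qquad\theta=1-\gamma^6\ ,\qquad
\varepsilon=\gamma^{14}\ .
\end{equation}
For $t\le1-\varepsilon$ we have $p\ge\gamma^6$, and the spatial derivatives of
$p$ up to fourth order are at most $C\varepsilon^{-2}$. There is thus a number
$L=K^{O(1)}$, with $L\ge1/\gamma$, which bounds $|b|$, $\|H\|_F$ and the
Lipschitz constants of $b$ and $vH$ in $(t,x)$. We use $S=\lceil L^{31}\rceil$
steps of length $\tau=(1-\varepsilon)/S$, and put $t_s=s\tau$.

Let $B_1,\dots,B_S$ be independent standard Gaussian vectors in $\R^m$. Starting
from $x_0=0$ and $\Delta_0=0$, define
\begin{equation}\label{euler}
x_{s+1}=x_s+\tau\,b(t_s,x_s)+\sqrt\tau\,B_{s+1}\ ,\qquad
\Delta_{s+1}=(1-t_s)\,H(t_s,x_s)\,B_{s+1}\ .
\end{equation}
The local fields which the network is going to realize are
\begin{equation}\label{Y}
Y=\sqrt\tau\sum_{s=1}^S(B_s+\Delta_{s-1})\ .
\end{equation}
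The desired {\em internal representation\/} is $\sigma_k=\sgn\,x_{S,k}$, except
that the first sign in the block is reversed if the parity would otherwise
be wrong. By construction it is decoded correctly.

We need two properties of this process, both averaged over the random address.
{\em The matrix $\E\,\Delta_s\Delta_s^T$ is diagonal, with}
\begin{equation}\label{budget}
P\,\E\,\Delta_{s,k}^2\le n\Big(1-\frac1{2\log_2K}\Big)\ ,
\end{equation}
{\em and the fields nearly realize $\sigma$ with margin $\gamma$,}
\begin{equation}\label{deficit}
\E\,(\gamma-\sigma_kY_k)_+^2\le C\gamma^3\ .
\end{equation}

To prove them, fix the block and interpolate (\ref{euler}) by
$\dd X=\bar b\,\dd t+\dd\omega$. Here a bar denotes the value at the preceding
grid time. Within a step, the mean square displacement of $(t,X_t)$ is at most
$CL\tau$, so
\begin{equation}\label{step}
\E|\bar b-b|^2+\E\|\bar v\bar H-vH\|_F^2\le CL^3\tau\le CL^{-28}\ .
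\end{equation}
By Girsanov's theorem and Pinsker's inequality, the law of this path on
$[0,1-\varepsilon]$ is within total variation distance $CL^{-14}$ of $\Q$.

The recursion is invariant under permutations of the block and under
reflection of any two of its coordinates. Since $D\ge3$, the covariance of
$\Delta_{s+1}$ is diagonal. Its entries are $v^2\E\|H\|_F^2/D$ on the block and
zero elsewhere. Replacing $\E$ by $\E_\Q$ costs at most $CL^{-12}$. A given unit
belongs to $D$ of the blocks of length $D$, so (\ref{prob}) and (\ref{flat})
give
\[
\E\,\Delta_{s,k}^2\le\Big(1+\frac1K\Big)\frac{\ln2}{m\ell}+CL^{-12}\ .
\]
Now $K/m$ and $N/n$ are $1+O(K^{-1}\ln K)$, and $\ell/\ln2\ge\log_2(m/D_0)$.
With $P\le KN\,[\log_2(K/D_0)-1]$ this yields (\ref{budget}). It is here that
the loading (\ref{main}) is decided.

Along the interpolated path, (\ref{burg}) gives in place of (\ref{mart})
\[
\dd(X+vb)=(\Id+vH)(\bar b-b)\,\dd t+(\Id+vH)\,\dd\omega\ .
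\]
We integrate, using $b(0,0)=0$ and (\ref{step}), and note that
$\E|\sqrt\tau\Delta_S|^2\le L^2\tau$. The result is
$\E|Y-x_S-\varepsilon b(t_S,x_S)|^2\le CL^{-26}$. By (\ref{bsmall}) and the
bound on the variation distance,
$\E|\varepsilon b(t_S,x_S)|^2\le2\varepsilon+CL^{-12}$. Hence
$\E|Y-x_S|^2\le C\gamma^3$, and it suffices to prove (\ref{deficit}) with $x_S$
in place of $Y$.

Let $\cal W$ be the event that a sign had to be reversed. Then
\begin{equation}\label{split}
(\gamma-\sigma_kx_{S,k})_+^2\le\gamma^2\,{\bf 1}\{|x_{S,k}|\le\gamma\}
+(\gamma+|x_{S,k}|)^2\,{\bf 1}_{\cal W}\ .
\end{equation}
We first evaluate the right hand side under $\Q$, whose density is at most 2.
The first term contributes at most $C\gamma^3$. A Brownian coordinate has
different signs at times $1-\varepsilon$ and $1$ with probability at most
$\sqrt\varepsilon/2$. Thus
$\Q({\cal W})\le\gamma^6/2+m\sqrt\varepsilon\le2\gamma^6$, and by
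Cauchy--Schwarz the second term also contributes at most $C\gamma^3$. Under
either law the right hand side of (\ref{split}) has second moment at most
$CL^4$. By Cauchy--Schwarz again, changing the law alters its mean by at most
$C(L^4L^{-14})^{1/2}\le C\gamma^3$. This proves (\ref{deficit}).

\section{Learning in the Network\label{network}}

Learning proceeds in two phases. The first runs the process of
Sec.~\ref{discrete} for all patterns simultaneously, with the Gaussian
increments supplied by the patterns themselves. Its purpose is to select
internal representations. These turn out to be linearly separable, and in the
second phase each hidden unit learns them on its own.

\subsection{Hebbian Stages\label{hebb}}

Call a set of adaptive units with a common receptive field a {\em group}. The
tree has $m$ groups of size $q=1$, and the fully connected network has one
group of size $q=m$. Let $A$ be the $P\times n$ matrix of the inputs to a
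group. From now on $B_s$, $\Delta_s$ and $Y$ denote matrices with one row per
pattern and one column per unit.

For each group we keep subspaces $\cU\subset\R^P$ and $\cV\subset\R^n$, both
initially zero. They record the directions already used, and $\Pi$ denotes
orthogonal projection. Stage $s=1,\dots,S$ takes as its input the $P\times q$
matrix $\Delta$ formed by the group's columns of $\Delta_{s-1}$, and does the
following.

\begin{enumerate}
\item Choose $U$, with $q$ orthonormal columns orthogonal to $\cU$, such that
$UU^T\Delta=\Pi_\cU^\perp\Delta$. Form the Hebbian sums
$Z=\Pi_\cV^\perp A^TU$.
\item Choose $O$, with $q$ orthonormal columns orthogonal to $\cV$ and to $Z$.
Put $T=Z(Z^TZ)^{-1}U^T\Delta$. If $\|T\|<1$, take a Cholesky factor $M$ with
$M^TM=\Id-T^TT$ and set $J_s=T+OM$. Otherwise set $J_s=O$ and call the stage
a failure.
\item Define $\cU'=\cU+{\rm span}\,U$ and $\cV'=\cV+{\rm span}(Z,O)$. Draw a
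standard Gaussian matrix $G_s$, and let the group's columns of $B_s$ be
\[
\Pi_{\cU'}^\perp AJ_s+\Pi_{\cU'}G_s\ .
\]
Replace $\cU,\cV$ by $\cU',\cV'$.
\end{enumerate}
The choices are made by Gram--Schmidt orthogonalization. When all groups have
been treated, (\ref{euler}) is applied to each pattern to obtain $\Delta_s$. At
the end, the weight vectors of the group are the columns of
$\sqrt\tau\sum_sJ_s$. All columns of $J_1,\dots,J_S$ are orthonormal, so
$|W_k|\le1$. The dimensions of $\cU$ and $\cV$ never exceed $2Sm$, which is
small compared to $n$.

{\em The matrices $B_1,\dots,B_S$ are exactly independent standard Gaussians,
independent of the addresses.} This follows by Gaussian conditioning, as in
Bolthausen (2014). Suppose that at the beginning of a stage the history
consists of the addresses, the earlier $G$'s, and the action of $A$ on $\cV$
and of $A^T$ on $\cU$. Suppose also that $A^T\cU\subset\cV$, and that, given the
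history, $\Pi_\cU^\perp A\Pi_\cV^\perp$ is a standard Gaussian map from
$\cV^\perp$ to $\cU^\perp$. This is true initially. As $U$ is determined by the
history, the columns of $Z$ are independent standard Gaussians in $\cV^\perp$.
Revealing them leaves $\Pi_{\cU'}^\perp A\Pi_\cV^\perp$ standard Gaussian. The
matrix $J_s$ is now determined and has orthonormal columns in $\cV^\perp$. So
$\Pi_{\cU'}^\perp AJ_s$ has independent standard Gaussian columns in
${\cU'}^\perp$, and $G_s$ supplies the missing directions. Revealing $A$ on all
of $\cV'$ restores the assumptions. Different groups have independent inputs,
which completes the induction.

Consequently the patterns undergo independent copies of the process of
Sec.~\ref{discrete}, each with its own label. This is so whether or not a
stage fails.

{\em Failures are unlikely.} Each row of $\Delta_s$ has fourth moment at most
$3L^4$. Independence of the rows gives
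$\E\|\Delta_s^T\Delta_s-\E\Delta_s^T\Delta_s\|_F^2\le3PL^4$. By (\ref{budget})
and Chebyshev's inequality,
\[
\|\Delta_s\|^2\le n\Big(1-\frac1{2\log_2K}+\frac1K\Big)
\]
except with probability $K^{O(1)}/N$. A standard Gaussian $n'\times q$ matrix
has smallest singular value at least $\sqrt{n'}-\sqrt q-u$, except with
probability $e^{-u^2/2}$ (Davidson and Szarek 2001). With $n'\ge n-2Sm$ and
$u=\sqrt n/K$ we obtain $s_{\min}(Z)^2\ge n(1-3/K)$. Hence
$\|T\|\le\|\Delta\|/s_{\min}(Z)<1$. A union bound over stages and groups leaves
a failure probability of $K^{O(1)}/N$.

{\em The true local fields are close to $Y$.} In a successful stage
$\Pi_\cU AJ_s=0$, because $A^T\cU\subset\cV$. Moreover
$U^TAJ_s=Z^TJ_s=U^T\Delta$. For the columns of the group this means
\begin{equation}\label{inc}
AJ_s=B_s+\Delta_{s-1}-\Pi_\cU\Delta_{s-1}-\Pi_{\cU'}G_s\ .
\end{equation}
The space $\cU$ appearing here was fixed before $B_{s-1}$ was generated. Given
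the history at that moment, a column of $\Delta_{s-1}$ has independent centered
entries of variance at most $L^2$. Its projection on $\cU$ therefore has mean
square length at most $L^2Sm$. For a column of $\Pi_{\cU'}G_s$ the bound is
$Sm$. Summing (\ref{inc}) over the stages and comparing with (\ref{Y}), we find
that the vector $AW_k$ differs from column $k$ of $Y$ by an error of mean
square length at most $4L^2S^2m$. This bound does not grow with $N$.

Let $\sigma_k\in\{\pm1\}^P$ collect the desired outputs of unit $k$, and let
$\circ$ denote the entrywise product. The entries of $Y$ have fourth moments
$K^{O(1)}$. We apply Chebyshev's inequality to the sum over patterns of the
independent terms in (\ref{deficit}), and Markov's inequality to the error
just estimated. Except with probability $K^{O(1)}/N$, all units then satisfy
\begin{equation}\label{near}
\big|(\gamma-\sigma_k\circ AW_k)_+\big|^2\le CP\gamma^3\ .
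\end{equation}

\subsection{Perceptron Learning --- Removing the Last Errors\label{last}}

Some patterns are still stored incorrectly at this point. That a sufficiently
small residue can be repaired is familiar from the binary perceptron (Kim and
Roche 1998; Ding and Sun 2019). We need the following version, valid for
Gaussian as well as for $\pm1$ entries.

{\em Let $1\le\chi\le P$ and $\chi\ln(eP/\chi)\le cn$. With probability at least
$1-2e^{-cn}$ the matrix $A$ has this property: whenever $W$ and $\sigma$ are such
that $\delta=(\gamma-\sigma\circ AW)_+$ obeys $4|\delta|^2\le\gamma^2\chi$, there
is a vector $W'$ with}
\begin{equation}\label{repair}
|W'-W|\le2|\delta|/\sqrt n\ ,\qquad\sigma\circ AW'\ge\gamma/2\ .
\end{equation}

Let $\cal T$ be the set of unit vectors $y\in\R^P$ with
$|y|_1=\sum_\mu|y_\mu|\le\sqrt\chi$. The matrix deviation inequality (Liaw et
al.\ 2017) states that, with probability at least $1-2e^{-u^2}$,
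\[
\sup_{y\in\cal T}\big|\,|A^Ty|-\sqrt n\,\big|
\le C\Big(\E\sup_{y\in\cal T}y\cdot g+u\Big)\ ,
\]
where $g$ is a standard Gaussian vector. For $y\in\cal T$ we have
$y\cdot g\le z\sqrt\chi+[\sum_\mu(|g_\mu|-z)_+^2]^{1/2}$, and
$\E(|g_\mu|-z)_+^2\le e^{-z^2/2}$. The choice $z^2=2\ln(eP/\chi)$ bounds the
expected supremum by $C\sqrt{\chi\ln(eP/\chi)}$. For small $c$ we thus have
$|A^Ty|\ge\sqrt n/2$ on $\cal T$, with the stated probability.

Suppose now that (\ref{repair}) has no solution, and put $r=2|\delta|/\sqrt n$.
The image of the ball of radius $r$ around $W$ under
$W'\mapsto\sigma\circ AW'$ is then strictly separated from the orthant
$\{h\ge\gamma/2\}$. So there is a unit vector $y\ge0$ with
\[
y\cdot(\sigma\circ AW)+r\,|A^T(\sigma\circ y)|<\tfrac12\gamma\,|y|_1\ .
\]
Since $\sigma\circ AW\ge\gamma-\delta$, it follows that
\[
\tfrac12\gamma\,|y|_1+r\,|A^T(\sigma\circ y)|<|\delta|\ .
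\]
The first term forces $\sigma\circ y\in\cal T$. But then the second term alone
is at least $|\delta|$, a contradiction. This proves (\ref{repair}).

By (\ref{near}) we may apply this with $\chi=CP\gamma$. Indeed
$P/n\le2K\log_2K$, so that $\chi\ln(eP/\chi)/n=O(1/\ln K)$. For every adaptive
unit we obtain a vector of length at most $2$ which realizes the desired
outputs with margin $\gamma/2$. All input vectors have length at most
$2\sqrt n$, except with exponentially small probability. The perceptron
convergence theorem (Novikoff 1962) now guarantees that ordinary perceptron
learning, started from zero, realizes these outputs after at most
$64n/\gamma^2$ updates.

The internal representations were chosen to be decoded correctly, so all $P$
associations are stored. The Hebbian stages take $K^{O(1)}N^2$ operations.
Perceptron learning takes $K^{O(1)}N^3$, even if all patterns are scanned for
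each update. This completes the proof of (A).

\section{Binary Patterns -- Discrete Synapses\label{binary}}

We now keep $K$ fixed, let $N\to\infty$, and take inputs and labels to be
independent random signs. Only Sec.~\ref{hebb} used Gaussian inputs. We replace
the projections made there by Onsager reaction terms, whose effect is known to
be universal.

\subsection{Binary Patterns}

We use the following case of Theorem~2.4 of Wang et al.\ (2024). Let $\Xi$ be a
symmetric $N'\times N'$ matrix with independent entries $\pm1/\sqrt{N'}$.
Consider the iteration
\[
z_t=\Xi u_t-\sum_{s<t}\beta_{ts}u_s\ ,
\]
where $u_t$ is a fixed function, applied row by row, of $z_1,\dots,z_{t-1}$ and
of side information independent of $\Xi$. These functions are continuous, of
polynomial growth, and Lipschitz in the $z$'s. The empirical law of the side
information converges, with all moments, to a law with a finite exponential
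moment. Let $Z_1,Z_2,\dots$ be centered jointly Gaussian variables independent
of the side information, with $\E Z_sZ_t=\E u_su_t$, and let
$\beta_{ts}=\E\,\partial_su_t$, both evaluated at the $Z$'s. If these covariance
matrices are non--singular, the joint empirical law of the side information
and finitely many $z_t$ converges almost surely to that of the side information
and the $Z_t$, weakly and with second moments.

To meet the hypotheses we modify the definition of $\Delta_s$, $s\ge1$, in
(\ref{euler}). We clip the entries of $B_s$ there at $\pm1/\iota$, and we add
independent Gaussian noise of variance $\iota^2$ to every entry of $\Delta_s$.
Then $\Delta_s$ is a Lipschitz function of $B_1,\dots,B_s$. For Gaussian $B$'s
the variables $\Delta_{s,k}$ are mutually orthogonal and non--zero. Since $K$ is
fixed, we can take $\iota$ so small that (\ref{deficit}) persists and, by
(\ref{budget}),
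\[
\kappa_{sk}:=\alpha K\,\E\,\Delta_{s-1,k}^2<1\ .
\]
With $A_k$ the input matrix of unit $k$, and fresh standard Gaussian vectors
$g_{sk}$, we iterate
\begin{align}
j_{sk}&=\nu A_k^T\Delta_{s-1,k}
-\alpha K\sum_{r<s,\,l}\E\Big[\frac{\partial\Delta_{s-1,k}}{\partial B_{r,l}}\Big]j_{rl}
+\sqrt{1-\kappa_{sk}}\;g_{sk}\ ,\label{amp1}\\
B_{s,k}&=\nu A_kj_{sk}-\Delta_{s-1,k}\ .\label{amp2}
\end{align}
Here $l$ runs over the group of $k$, and $\nu=(1+o(1))/\sqrt n$ is specified
below. The expectations refer to Gaussian $B$'s and are constants depending
on $K$ only.

This is an instance of the quoted iteration. Take $P$ coordinates for the
patterns and $n$ for each group, $N'$ in all, and embed the input matrices as the
corresponding off--diagonal blocks of $\sqrt{N'}\,\Xi$. Put
$\beta=\lim N'/n$ and $\nu=\sqrt{\beta/N'}$. The side information consists of the
type of each coordinate, the addresses, the labels and the auxiliary noise.
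The vectors $u_t$ are $\sqrt\beta\,\Delta_{s-1,k}$ for $s\ge2$, supported on the
patterns, and $\sqrt\beta\,j_{sk}$, supported on the group of $k$. The
corresponding $z_t$ is read only on the group, respectively on the patterns,
so the remaining blocks of $\Xi$ never enter. The coefficients $\beta_{ts}$
give exactly the subtracted terms in (\ref{amp1}) and (\ref{amp2}).

The limiting covariances follow by induction on $s$. If the earlier $B$'s are
independent standard Gaussians, the $\Delta$'s are orthogonal. The $j$'s of a
group are then uncorrelated, with variance $\kappa_{sk}+(1-\kappa_{sk})=1$. So the
$B_{s,k}$ are again independent standard Gaussians. All covariance matrices are
diagonal and positive, as required.

Set $W_k=\nu\sqrt\tau\sum_sj_{sk}$. Then $|W_k|^2\to S\tau<1$, and by
(\ref{amp2}) the local fields equal $Y$ exactly. As a function of the $B$'s and
the side information, $(\gamma-\sigma_kY_k)_+^2$ has at most quadratic growth and
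is continuous outside a null set. Its average over the patterns therefore
converges to its expectation. Thus (\ref{near}) holds with probability tending
to one, and Sec.~\ref{last} applies unchanged.

\subsection{Discrete Synapses}

The margin $\gamma/2$ is of order $1/K$ up to logarithms, so the weights need not
be very precise. A vector $W$ with this margin and $|W|\le3$ can be found by
convex programming. We round a multiple of it with the partial colouring
algorithm of Lovett and Meka (2015).

Given a point of $[0,1]^{n'}$ and $P\ge n'$ vectors with entries $\pm1$, that
algorithm moves the point within the cube so that half of its coordinates
come within $1/n$ of $0$ or $1$. Each of the $P$ scalar products changes by at
most $4\sqrt{n'\ln(16P/n')}$. The algorithm runs in polynomial time and succeeds
with probability at least $0.1$, which repetition makes close to one. Apply it
to the fractional parts of the weights, and then repeatedly to the coordinates
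not yet fixed. As $n'$ is halved each time, any real vector is rounded to
integers with local fields changed by at most
$C\sqrt{n\ln(2P/n)}\le C'\sqrt{n\ln K}$.

If we first multiply $W$ by $4C'\gamma^{-1}\sqrt{n\ln K}$, rounding changes no
output. The resulting integer vector has length at most $\varrho\sqrt n$, with
$\varrho=CK\ln^{7/2}K$. A volume comparison shows that there are at most
$(C\varrho)^n$ such vectors. They can be described by
$\log_2K+\frac72\log_2\ln K+O(1)$ bits per weight, which completes the proof
of (C). For large $K$ the network thus stores $1-o(1)$ random labels per
{\em bit\/} of synaptic memory, and no device can store more than one.

\section{Epilogue}

We have been concerned with the distance between what a layered network can
store and what it can learn. If the decoder may be chosen, this distance
vanishes to leading order. The largest absolute capacity and the largest
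polynomial capacity of a Gamba perceptron are both $(1+o(1))\log_2K$ per weight.
For the decoder (\ref{dec}) they differ by a bounded amount.

The reason is visible in (\ref{flat}). Each halving of the uncertainty in the
weight vectors provides one bit per weight. An incremental algorithm has to
spend this bit at the time it becomes available. Mixing parities of all lengths
ensures that some patterns are ready to use it at each of the roughly $\log_2K$
halvings.

Several questions remain. We have proved nothing new about the ordinary parity
and committee machines, and we do not know whether the term $\log_2\log_2K$ in
(\ref{MD}) is accessible in polynomial time for some other decoder. The
constants and exponents have not been optimized, and the results are statements
about large networks rather than a practical recipe. Finally, although the
weight changes are built from Hebbian sums, the error signals involve whole
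blocks of hidden units and the corrections involve earlier stages. Whether the
same capacity can be reached by a strictly local rule is open.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}\small
\item Addario-Berry L., Maillard P. (2020): The algorithmic hardness threshold for continuous random energy models. arXiv:1810.05129
\item Baldi P., Vershynin R. (2019): The capacity of feedforward neural networks. Neural Networks {\bf 116}, 288
\item Barkai E., Hansel D., Kanter I. (1990): Statistical mechanics of a multilayered neural network. Phys. Rev. Lett. {\bf 65}, 2312
\item Baum E.B. (1988): On the capabilities of multilayer perceptrons. J. Complexity {\bf 4}, 193
\item Bolthausen E. (2014): An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. Commun. Math. Phys. {\bf 325}, 333
\item Bubeck S., Eldan R., Lee Y.T., Mikulincer D. (2020): Network size and weights size for memorization with two-layers neural networks. arXiv:2006.02855
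\item Buhot A., Gordon M.B. (2000): Storage capacity of a constructive learning algorithm. arXiv:cond-mat/9909248
\item Cover T.M. (1965): Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. IEEE Trans. Electron. Comput. {\bf 14}, 326
\item Davidson K.R., Szarek S.J. (2001): Local operator theory, random matrices and Banach spaces. In {\em Handbook of the Geometry of Banach Spaces}, Vol.~1, 317
\item Ding J., Sun N. (2019): Capacity lower bound for the Ising perceptron. Proc. 51st ACM STOC
\item El Alaoui A., Sellke M. (2022): Algorithmic pure states for the negative spherical perceptron. J. Stat. Phys. {\bf 189}, 27
\item F\"ollmer H. (1985): An entropy approach to the time reversal of diffusion processes. Lecture Notes in Control and Information Sciences {\bf 69}, 156
\item Fyodorov Y.V., Bouchaud J.-P. (2008): Statistical mechanics of a single particle in a multiscale random potential. arXiv:0711.4006
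\item Horner H., Bethge A. (1997): Bounds on learning in polynomial time. arXiv:cond-mat/9705259
\item Horner H., K\"uhn R. (1997): Neural networks. arXiv:cond-mat/9705270
\item Huang B., Sellke M., Sun N. (2026): Algorithmic threshold for high-dimensional projection pursuit I: general theory. arXiv:2608.29416
\item Kim J.H., Roche J.R. (1998): Covering cubes by random half cubes, with applications to binary neural networks. J. Comput. Syst. Sci. {\bf 56}, 223
\item Liaw C., Mehrabian A., Plan Y., Vershynin R. (2017): A simple tool for bounding the deviation of random matrices on geometric sets. Lecture Notes in Mathematics {\bf 2169}, 277
\item Lovett S., Meka R. (2015): Constructive discrepancy minimization by walking on the edges. SIAM J. Comput. {\bf 44}, 1573
\item Maass W. (1994): Neural nets with superlinear VC-dimension. Neural Comput. {\bf 6}, 877
\item Mitchison G.J., Durbin R.M. (1989): Bounds on the learning capacity of some multi-layer networks. Biol. Cybern. {\bf 60}, 345
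\item Montanari A. (2021): Optimization of the Sherrington--Kirkpatrick Hamiltonian. SIAM J. Comput., special section FOCS 2019
\item Montanari A., Zhou K. (2024): Which exceptional low-dimensional projections of a Gaussian point cloud can be found in polynomial time? arXiv:2406.02970
\item Novikoff A.B.J. (1962): On convergence proofs on perceptrons. Proc. Symp. Mathematical Theory of Automata {\bf 12}, 615
\item Subag E. (2021): Following the ground states of full-RSB spherical spin glasses. Commun. Pure Appl. Math. {\bf 74}, 1021
\item Vardi G., Yehudai G., Shamir O. (2022): On the optimal memorization power of ReLU neural networks. arXiv:2110.03187
\item Wang T., Zhong X., Fan Z. (2024): Universality of approximate message passing algorithms and tensor networks. Ann. Appl. Probab. {\bf 34}; arXiv:2206.13037
\end{list}

\end{document}
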